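\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Quantum droplets in an optically trapped Bose mixture to all orders in the attractive $p$-wave coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equation of state of a symmetric Bose mixture in an array of tunnel-coupled tubes, to all orders in an attractive zero-range interspecies $p$-wave interaction. In the Gaussian theory of Ye \emph{et al.}, the dimensionless $p$-wave coupling $z$ multiplies the spin-branch Lee--Huang--Yang energy by $(1+2z)^{-1/2}$. We prove, by matching upper and lower bounds in the limit of weak $s$-wave coupling, that the exact factor is $(1-2z)^{1/2}$ for every $z\le0$ and every transverse tunnelling. The two factors agree only to first order, and the Gaussian instability at $z=-1/2$ is absent. The liquid occupies an explicit window that closes at a finite $p$-wave attraction. At arbitrary couplings, the mixture is stable or collapses according to the sign of the ground-state energy of an XXZ chain. The collapse boundary is therefore known exactly and is independent of the tunnelling. At the values $z>0$ considered previously the zero-range model collapses, and there we obtain only the spin stiffness of the atomic branch.
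\end{abstract}
\maketitle

\section{Introduction}

A Bose mixture can form a self-bound liquid when its mean-field energy is small enough to compete with the Lee--Huang--Yang (LHY) energy of its fluctuations~\cite{Petrov2015,Petrov2016}. Such droplets have been observed in potassium mixtures~\cite{Expt}, and the one-dimensional liquid has been studied by quantum Monte Carlo methods~\cite{Parisi}. The dependence of the LHY energy on dimension has been followed under transverse confinement~\cite{Crossover} and in a two-dimensional optical lattice~\cite{Orso}.

Two different species can also collide in the $p$ wave, which changes the fluctuation energy~\cite{Li2019,YeLiang}. Ye, Zhang, Zhou, and Liang~\cite{Source} recently included this channel for a mixture in a lattice of tubes. Their Gaussian equation of state has a self-bound minimum throughout the 3D--1D crossover. The $p$-wave coupling enters through a parameter $z$ proportional to the density, which multiplies the axial kinetic energy of the spin branch by $1+2z$. The resulting energy contains all powers of $z$ and diverges to $-\infty$ at $z=-1/2$. Weak $s$-wave coupling does not by itself justify these higher powers.

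In one dimension, zero-range odd-wave scattering is described nonperturbatively by a discontinuity of the wave function~\cite{Cheon,GO}. Girardeau used this description for Bose mixtures~\cite{Girardeau2009}. He also treated the related Lieb--Liniger--Heisenberg model with a variational product of a spatial state and a spin-chain ground state~\cite{Girardeau2006,delCampo}. A spin chain has been obtained rigorously in the dilute limit of spinor gases~\cite{ARS}, whereas the droplet regime has many atoms per healing length. Without $s$-wave terms, the same boundary condition defines Brownian particles with partial reflection, whose self-diffusion coefficient was found by Grigorescu~\cite{Grigorescu,Seo}. That coefficient, a one-dimensional analogue of the Lorentz--Lorenz effect~\cite{Ericson}, is the stiffness that appears below.

We show that this stiffness, $1/(1-2z)$, replaces $1+2z$ in the ground-state energy across the whole crossover (Theorem~\ref{thm:eos}). We also locate the boundary between stability and collapse at all couplings (Theorem~\ref{thm:collapse}). To our knowledge both results are new. The general strategy of localizing in cells and bounding the energy from both sides follows the rigorous theory of charged Bose gases~\cite{LS,Solovej}. The Bogoliubov expansion used there does not capture the discontinuities. We replace it by a current inequality for the lower bound and by a trial state with explicit jumps for the upper bound.

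Section~\ref{sec:model} defines the model and computes the spin stiffness. Section~\ref{sec:lhy} states the equation of state. Section~\ref{sec:drop} derives the liquid window and the collapse boundary, and Sec.~\ref{sec:concl} summarizes the results and their limits. The longer proofs are in the Appendices.

\section{Model and formalism\label{sec:model}}

We use the lowest-band model of Ref.~\cite{Source}, with $\hbar=1$ and atomic mass $1/2$. An atom has position $r=(x,j)\in\mathbb R\times\mathbb Z^2$, where $j$ labels the tube, and species $\sigma=\pm1$. Couplings, energy densities, and the total density $n$ refer to unit length of one tube. The transverse dispersion is
\begin{equation}
\omega(q)=2J_1(1-\cos q_1)+2J_2(1-\cos q_2),\qquad J_1,J_2\ge0 .
\end{equation}
The $s$-wave coupling $g_{\sigma\sigma'}$ equals $g$ for equal species and $g_{12}=yg$ for different species.

The $p$-wave vertex of Ref.~\cite{Source} is $g_p|\psi_2\partial_x\psi_1-\psi_1\partial_x\psi_2|^2$. Beyond first order it needs a definition, already for two atoms. For $g_p<0$ it is unbounded below, and for $g_p>0$ it can be evaded at no cost by flattening the wave function at contact. We use the standard odd-wave boundary condition~\cite{Cheon,GO}. Put $\delta_{ik}=\delta(x_i-x_k)\delta_{j_ij_k}$. Let $\{\Psi\}$ be the mean of the two limits of $\Psi$ at $x_i-x_k=0^\pm$, and let $[\Psi]$ be their difference. For a normalized symmetric wave function, of class $H^1$ away from contacts, the energy is
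\begin{equation}
\cH(\Psi)=\sum_i\int\Big(|\partial_i\Psi|^2+\sum_{a=1,2}J_a|\Psi(j_i+\hat e_a)-\Psi|^2\Big)
+\sum_{i<k}\int\delta_{ik}\Big(g_{\sigma_i\sigma_k}|\{\Psi\}|^2+\frac1b|[\Psi]|^2\Big).
\label{H}
\end{equation}
Integrals include sums over tubes and species. For $b=0$ we require $[\Psi]=0$. Bose symmetry forbids jumps between atoms of the same species.

Eigenfunctions obey $[\Psi]=b\{(\partial_i-\partial_k)\Psi\}$, so $-b$ is the odd-wave scattering length. To first order in $b$ the energy shifts by $-b\sum\int\delta_{ik}|(\partial_i-\partial_k)\Psi|^2$, summed over interspecies pairs. This is the vertex above with $g_p=-b$. The parameter $z$ of Ref.~\cite{Source} is therefore
\begin{equation}
2z=-bn ,
\end{equation}
and $b>0$ means attraction.

It is often convenient to order the atoms along each tube and regard $\Psi$ as a spinor. The contact between neighbours $i$ and $i+1$ then contributes
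\begin{equation}
\frac12\int_{x_i=x_{i+1}}\av{\Psi,h_{i,i+1}\Psi},\qquad h=gP_\parallel+g_{12}P_0+\frac4bP_s .
\label{h}
\end{equation}
Here $P_\parallel$, $P_0$, and $P_s$ project on parallel spins, the remaining triplet state, and the singlet.

Let $E(N)$ be the infimum of $\cH$ for $N$ atoms in the infinite array. It is subadditive, so
\begin{equation}
\mu_*=\inf_NE(N)/N=\lim_{N\to\infty}E(N)/N .
\end{equation}
We call the mixture \emph{stable} if $\mu_*>-\infty$ and \emph{self-bound} if $\mu_*<0$. Imposing equal populations does not change $\mu_*$, since a state can be combined with a distant copy with the species interchanged. The pressure is $p(\mu)=\limsup_{L\to\infty}L^{-3}\sup(\mu N-\cH)$. The supremum runs over all $N$ and all states supported in $L\times L$ tubes of length $L$.

The failure of the Gaussian approximation is already visible in an exactly solvable case.

\begin{proposition}\label{prop:stiff}
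Put $N/2$ atoms of each species on a ring of length $L$, with $g=g_{12}=0$, $n=N/L$, and $1+bn\ne0$. Suppose that the zero eigenvalue belonging to the constant state is simple, which is automatic for $b>0$. Under the twist $\partial_i\to\partial_i+\mathrm i\sigma_i\phi$ it becomes $ND\phi^2+O(\phi^3)$, where
\begin{equation}
D=\frac1{1+bn}=\frac1{1-2z}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\Psi\propto1+\mathrm i\phi\chi$. By second-order perturbation theory, the coefficient of $\phi^2$ is the stationary value of the configuration average of $\sum_iA_i^2+b^{-1}\sum_{i<k}\delta_{ik}[\chi]^2$, with $A_i=\partial_i\chi+\sigma_i$. It is stationary if the $A_i$ are constant and $[\chi]=b(A_i-A_k)$. Take $\chi=2bD\sum_{\sigma_i=1,\sigma_k=-1}\mathrm{saw}(x_i-x_k)$, where the sawtooth has unit jump and slope $-1/L$. Then $A_i=\sigma_i(1-bnD)=D\sigma_i$ and $[\chi]=2bD$, as required. The value is $ND^2(1+bn)=ND$.
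\end{proof}

For $b>0$, each interspecies contact acts as a resistance in series with the free axial motion. The Gaussian stiffness $1-bn$ is the first-order expansion of $D$.

\section{Lee-Huang-Yang correction beyond the Gaussian level\label{sec:lhy}}

Define the zero-point energy gain of one mode, and its integral over the band, by
\begin{equation}
w(e,\lambda)=\tfrac12\Big[e+\lambda-\sqrt{e(e+2\lambda)}\Big],\qquad
\Phi(\lambda)=\int\frac{dk}{2\pi}\int_{-\pi}^{\pi}\frac{d^2q}{(2\pi)^2}\,w\big(k^2+\omega(q),\lambda\big).
\end{equation}
For decoupled tubes $\Phi$ equals $\Phi_{\rm1D}(\lambda)=\sqrt2\lambda^{3/2}/(3\pi)$, and $\Phi\le\Phi_{\rm1D}$ in general. In this notation the Gaussian energy density of Ref.~\cite{Source} is
\begin{equation}
e_{\rm G}=\frac{g+g_{12}}4n^2-\Phi\Big(\frac{g+g_{12}}2n\Big)-\frac1{\sqrt{1+2z}}\,\Phi\Big(\frac{g-g_{12}}2n\Big).
\label{eG}
\end{equation}

The weak-coupling droplet regime is the limit $\eps\to0$ with
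\begin{equation}
g_{\sigma\sigma'}=\eps\sigma\sigma'+2\alpha\eps^2,\qquad b=\beta\eps,\qquad n=\rho/\eps ,
\label{scaling}
\end{equation}
at fixed $\alpha$, $\beta$, $J_1$, and $J_2$. The Lieb--Liniger parameter $g/n$ tends to zero. The $p$-wave parameter $2z=-\beta\rho$ and the crossover parameter $s\simeq4(J_1+J_2)/\rho$ of Ref.~\cite{Source} remain finite and arbitrary. Set
\begin{equation}
e_0(\rho)=\alpha\rho^2-\sqrt{1+\beta\rho}\;\Phi(\rho),\qquad
p_0(\nu)=\sup_{\rho\ge0}\,[\nu\rho-e_0(\rho)],\qquad
\nu_*=\inf_{\rho>0}\frac{e_0(\rho)}\rho .
\label{e0}
\end{equation}

\begin{theorem}\label{thm:eos}
Let $J_1,J_2,\beta\ge0$ and $\alpha>\alpha_c=\sqrt{2\beta}/(3\pi)$. As $\eps\to0$:

(i) $p(\eps\nu)\to p_0(\nu)$ for every real $\nu$.

(ii) $\mu_*/\eps\to\nu_*$.

(iii) If $\nu_*<0$, low-energy states consist of liquid at a density that minimizes $e_0/\rho$. Precisely, for each $\gamma>0$ there are $\eta>0$ and a tiling by cells $\Lambda$ with the following property for small $\eps$. In any $N$-atom state with $\cH\le\eps N(\nu_*+\eta)$, at most an expected fraction $\gamma$ of the atoms lies in cells whose scaled density $\eps N_\Lambda/|\Lambda|$ is farther than $\gamma$ from the set of minimizers.
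\end{theorem}

The thermodynamic limit is taken before $\eps\to0$, and condensation is not assumed. The proof occupies Appendices~\ref{app:cell}--\ref{app:end}.

In physical variables, the pressure is that of the equation of state
\begin{equation}
\boxed{\;e(n)=\frac{g+g_{12}}4n^2-\sqrt{1-2z}\;\Phi\Big(\frac{g-g_{12}}2n\Big)\;}
\label{main}
\end{equation}
with the usual Maxwell construction. The density-branch term of Eq.~(\ref{eG}) is $O(\eps^{3/2})$ and drops out. The exact factor is $1-z-z^2/2+\cdots$, while the Gaussian factor is $1-z+3z^2/2+\cdots$. Their difference survives as $\eps\to0$, so it is as large as the LHY energy itself. In particular, Eq.~(\ref{main}) is regular at $z=-1/2$.

\section{Quantum droplets across the 3D--1D crossover\label{sec:drop}}

\subsection{Liquid window at weak coupling}

Let $\av{\cdot}_q$ denote the Brillouin-zone average, and put $\alpha_2=\av{\omega^{-1/2}}_q/8$. This constant is finite when both tunnelling amplitudes are positive, and infinite otherwise.

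\begin{proposition}\label{prop:window}
For $\alpha>\alpha_c$, one has $\nu_*<0$ if and only if $\alpha<\alpha_2$. In that case the minimizers of $e_0/\rho$ form a compact subset of $(0,\infty)$, and they increase strictly with $\beta$.
\end{proposition}

\begin{proof}
The Stieltjes transform of the semicircle gives
\begin{equation}
w(e,\lambda)=\frac{\lambda^2}{2\pi}\int_{-1}^1\frac{\sqrt{1-v^2}\,dv}{e+\lambda(1-v)},\qquad
\varphi(\rho)\equiv\frac{\Phi(\rho)}{\rho^2}=\frac1{4\pi}\int_{-1}^1dv\,\sqrt{1-v^2}\,\big\langle[\omega+\rho(1-v)]^{-1/2}\big\rangle_q .
\label{rep}
\end{equation}
Write $e_0=\rho^2[\alpha-W(\rho)]$ with $W=\sqrt{1+\beta\rho}\,\varphi$. Then $W(0^+)=\alpha_2$ and $W(\infty)=\alpha_c$.

The function $\varphi^{-2}$ is proportional to a power mean of order $-1/2$ of affine functions, so it is concave. Hence $\{W\le\alpha\}=\{1+\beta\rho-\alpha^2\varphi^{-2}\le0\}$ is an interval for every $\alpha>0$. It follows that $\sup W=\max(\alpha_2,\alpha_c)$, which proves the first claim. Compactness follows because $e_0/\rho$ tends to $0$ as $\rho\to0$ and to $+\infty$ as $\rho\to\infty$.

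For $\beta'>\beta$, the function $e_0/\rho$ is lowered by $(\sqrt{1+\beta'\rho}-\sqrt{1+\beta\rho})\,\rho\varphi$. Both factors have positive derivative, the second by Eq.~(\ref{rep}). Comparing the two minimum values shows that no minimizer for $\beta'$ lies below one for $\beta$. The stationarity condition excludes a common minimizer.
\end{proof}

The liquid window at weak coupling is thus
\begin{equation}
\frac2{3\pi}\sqrt{\frac b{g-g_{12}}}<\frac{g+g_{12}}{(g-g_{12})^2}<\frac18\av{\omega^{-1/2}}_q .
\label{window}
\end{equation}
The $p$-wave coupling sets only the lower edge, and the tunnelling sets only the upper edge. The window closes at $b=\frac94\pi^2\alpha_2^2(g-g_{12})$. The trend found numerically in Ref.~\cite{Source}, that the equilibrium density falls as $g_p$ rises, holds throughout the window.

\subsection{Collapse boundary at arbitrary coupling}

The lower edge of the window can be found without any expansion. Let $u$ be the ground-state energy per bond of the infinite spin chain $\sum_ih_{i,i+1}$, with $h$ from Eq.~(\ref{h}).

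\begin{theorem}\label{thm:collapse}
Let $g$, $g_{12}$, and $b\ne0$ be real, and let $J_1,J_2\ge0$. If $u>0$, then $E(N)\ge-CN$ for some constant $C$. If $u<0$, then $E(N)/N^3\to-u^2/48$.
\end{theorem}

The proof is in Appendix~\ref{app:collapse}. Up to a constant,
\begin{equation}
h=-\Big(\frac1b-\frac{g_{12}}4\Big)\big(\sigma^x\sigma^x+\sigma^y\sigma^y+\cos\vartheta\,\sigma^z\sigma^z\big),\qquad
\sin^2\frac\vartheta2=\frac{g-g_{12}}{4/b-g_{12}} .
\end{equation}
For $g_{12}<g<4/b$, the known ground-state energy of the XXZ chain~\cite{YY} gives
\begin{equation}
u=\frac{g+g_{12}}2-\Big(\frac1b-\frac{g_{12}}4\Big)\Xi(\vartheta),\qquad
\Xi=\cos\vartheta-1+4\sin\vartheta\int_0^\infty\frac{\sinh(\vartheta t)\,dt}{\sinh(\pi t)\cosh[(\pi-\vartheta)t]} .
\label{u}
\end{equation}
The collapse boundary is $u=0$, for every tunnelling. For example, $\Xi(\pi/2)=4/\pi-1$, so the boundary passes through $y=1-\pi/2$, $gb=4/(2-y)$.

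For small $\vartheta$ the integral equals $\vartheta/8+\vartheta^2/(12\pi)+O(\vartheta^3)$, and $\Xi=\vartheta^3/(3\pi)+O(\vartheta^4)$. Under the scaling~(\ref{scaling}) with $\beta>0$ this yields
\begin{equation}
u=2(\alpha-\alpha_c)\eps^2+o(\eps^2).
\end{equation}
The hypothesis $\alpha>\alpha_c$ of Theorem~\ref{thm:eos} is therefore sharp. This also checks Eq.~(\ref{main}) independently: the Bethe ansatz reproduces, with its coefficient, the $n^2$ growth of the LHY term caused by the factor $\sqrt{1-2z}$.

\subsection{Self-binding at finite coupling}

The upper edge of the window has a finite-coupling counterpart. It is the criterion of Ref.~\cite{Petrov2015} written with the two-body amplitudes of the lattice, and we need it as a variational bound.

\begin{proposition}\label{prop:bind}
If $g>0>g_{12}$, $b\ge0$, and $g+g_{12}+4\alpha_2gg_{12}<0$, then $\mu_*<0$.
\end{proposition}

The proof is at the end of Appendix~\ref{app:trial}.

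Consider the working point of Ref.~\cite{Source}: $y=-0.95$, $a/d=0.01$, and $m^*/m=1.18$, where $a$ is the projected scattering length and $d$ the lattice spacing. With the lattice constant $1.43$ of Refs.~\cite{Orso,Source}, one has $\alpha_2g=1.43\sqrt2\,(a/d)\sqrt{m^*/m}\simeq0.022$. The left side of the condition in Proposition~\ref{prop:bind} is then $g(0.05-0.083)<0$. The exact Hamiltonian is self-bound at this point for every $b\ge0$.

By Eq.~(\ref{u}), to leading order in $\vartheta\simeq0.12$, it is stable for
\begin{equation}
gb<\frac{9\pi^2(1+y)^2}{4(1-y)^3}\simeq7.5\times10^{-3}
\end{equation}
and collapses beyond this value. Stability at $b=0$ follows because requiring $[\Psi]=0$ can only raise the energy. The coupling $g_3$ of Ref.~\cite{Source} satisfies $gb=-8\pi(a/d)^4g_3$. The mixture is thus stable and self-bound for $-3\times10^4\lesssim g_3\le0$. In contrast, Eq.~(\ref{eG}) is unbounded below for every $g_3<0$.

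For the repulsive sign, $b<0$, a product of neighbouring singlets gives $u\le(20/b+2g+g_{12})/8$. This is negative for all the values $g_3>0$ used in Ref.~\cite{Source}, which have $g|b|<0.03$. The zero-range model then has no thermodynamic ground state, and droplets on its atomic branch can at most be metastable. Proposition~\ref{prop:stiff} suggests that Eq.~(\ref{main}) also describes that branch for $0<z<1/2$. We have not proved this.

\section{Conclusion\label{sec:concl}}

For an attractive zero-range $p$-wave interaction, we have derived the weak-coupling equation of state of the trapped mixture from its many-body Hamiltonian, throughout the dimensional crossover. The Gaussian result is correct to first order in $z$. At all orders its stiffness $1+2z$ must be replaced by $1/(1-2z)$. This removes the singularity at $z=-1/2$ and leaves a liquid in the window~(\ref{window}). The collapse edge of that window extends to arbitrary coupling as the zero of the XXZ energy.

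The results concern the lowest-band model with pairwise contact conditions and no three-body force. They need not hold when the interaction range is comparable to the axial spacing of the atoms. Theorem~\ref{thm:eos} gives no rate of convergence, and Theorem~\ref{thm:collapse} does not decide the case $u=0$. The surface energy of the liquid and the lifetime of the repulsive branch remain open.

\appendix

\section{Proof of Theorem~\ref{thm:collapse}\label{app:collapse}}

\emph{Blocks.} Drop the tunnelling energy, which is nonnegative, and order the $N$ atoms of one tube. Fix $m_0\ge2$ and suppose $N\ge m_0+2$. The $N-1$ bonds can be divided into consecutive groups of $m+1$ bonds, with $m_0\le m\le2m_0$ in each group. Call the atoms at the ends of the groups walls, and drop their kinetic energy.

At fixed wall positions, the remaining energy is a sum over blocks. A block has $m$ mobile atoms in an interval of some length $L$, and $m+1$ contact terms~(\ref{h}), two of which involve a wall. The mobile atoms make up at least half of all atoms.

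\emph{Stability.} Let $u>0$, and let $u_{m+1}$ be the lowest eigenvalue of the open chain with $m+1$ bonds. Choose $m_0$ so that $u_{m+1}>0$ for all $m\ge m_0$. Let $E_m(L)$ be the lowest energy of a block.

After rescaling to the unit simplex, $LE_m(L)$ is the lowest eigenvalue of $L^{-1}$ times the Neumann Laplacian plus fixed boundary terms. As $L\to0$ it converges to the minimum of the boundary terms over constant spinors. Each face has $m$ times the measure of the simplex, so this limit is $mu_{m+1}/2>0$. Hence $E_m(L)\ge0$ for $L\le L_0$, uniformly in $m_0\le m\le2m_0$.

For $L\ge L_0$, the trace inequality
\[
\|\Psi\|^2_{\rm faces}\le C\big(\|\Psi\|\,\|\nabla\Psi\|+L^{-1}\|\Psi\|^2\big)
\]
gives $E_m(L)\ge-C$. The same inequality with $L=\infty$ bounds a tube with at most $m_0+1$ atoms. Summing over blocks and occupied tubes gives $E(N)\ge-CN$.

\emph{Collapse.} Let $u<0$. For the upper bound we use a product state of the type introduced in Ref.~\cite{Girardeau2006}. Put all atoms in one tube, in the orbital $\phi^2=(k/2)\,\mathrm{sech}^2kx$. Give the ordered spins a translation-invariant, possibly mixed, ground state of the periodic $N$-site chain, whose energy per bond $u^{(N)}$ tends to $u$. The energy is
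\[
N\big[k^2/3+u^{(N)}(N-1)k/6+2J_1+2J_2\big].
\]
Choosing $k=|u^{(N)}|(N-1)/4$ gives $-u^2N^3/48+o(N^3)$.

For the lower bound, take $0<\theta<1$ and write $h=(h-u+\theta)+(u-\theta)$. The first part, with a fraction $\theta$ of the axial kinetic energy, is at least $-C_\theta N$ by the stability result. The rest is a scalar attractive delta gas in each tube.

The form $\sum_i\int|\partial_i\Psi|^2+c\sum_{i<k}\int\delta_{ik}|\Psi|^2$ on a line, with $c<0$, has lowest energy $-c^2N(N^2-1)/48$~\cite{McGuire}. The tube populations satisfy $\sum_jN_j^3\le N^3$. Therefore
\[
E(N)\ge-\frac{(u-\theta)^2N^3}{48(1-\theta)}-C_\theta N .
\]
Let $N\to\infty$ and then $\theta\to0$.\qed

\section{Lower bound in a cell\label{app:cell}}

A cell $\Lambda$ consists of $M_1\times M_2$ tubes of length $\ell$, with $M_a=1$ if $J_a=0$, and $|\Lambda|=\ell M_1M_2$. Let $E_\Lambda(N)$ be its lowest energy with free boundary conditions. Its one-particle modes $f_m$ are products of cosines, which we normalize to have mean square one. Their axial wave numbers are $k_m\in(\pi/\ell)\{0,1,\dots\}$. Their transverse energies are $\omega_m=\omega(q)$, with $q_a\in(\pi/M_a)\{0,\dots,M_a-1\}$.

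\begin{lemma}\label{lem:cell}
Fix $\Lambda$, $\rho_{\max}$, and $\eta>0$. For small $\eps$ and all $N$ with $\rho=\eps N/|\Lambda|\le\rho_{\max}$,
\begin{equation}
E_\Lambda(N)\ge\alpha\rho^2|\Lambda|-\sum_mw(Dk_m^2+\omega_m,\rho)-\eta\rho,\qquad D=\frac1{1+\beta\rho}.
\label{cell}
\end{equation}
If the potential $-\eps\sum_i[\delta(x_i)+\delta(x_i-\ell)]$ is added, the bound holds with the further term $-2\eps N/\ell$.
\end{lemma}

We take $\Psi$ real and normalized. Let $T$ be the sum of its axial, tunnelling, and jump energies. Averages $\av{\cdot}$ use the weight $\Psi^2$, read as $\{\Psi^2\}$ at a contact. Since $g_{12}<0$ for small $\eps$ and $\{\Psi\}^2\le\{\Psi^2\}$,
\begin{equation}
\cH\ge T+\sum_{i<k}\av{(2\alpha\eps^2+\eps\sigma_i\sigma_k)\delta_{ik}} .
\label{start}
\end{equation}
Constants $C$ depend only on $\Lambda$, $J_a$, $\alpha$, $\beta$, and $\rho_{\max}$. Constants $C'$ may also depend on the parameters $\theta$, $K$, and $R$ introduced below. Note that $bN\le C$.

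\subsection{Two consequences of the kinetic energy}

Fix all variables except $r_i$, and let $\tau_i$ be the part of the integrand of $T$ that involves atom $i$, integrated over $r_i$. By symmetry $\int\tau_i\le2T/N$. Along a tube, Cauchy--Schwarz bounds the total variation of $\Psi$, jumps included, by $(\ell+bN)^{1/2}\tau_i^{1/2}$. The tunnelling term compares neighbouring tubes. Hence the oscillation in $r_i$ obeys
\begin{equation}
\osc_i\Psi\le C\tau_i^{1/2}.
\label{osc}
\end{equation}

Let $|B|\le1$. Let $\varsigma$ be a signed measure in $r_i$, of total mass zero and total variation at most one, which may depend on the other variables. Replacing $\Psi$ and $B$ by their means over $r_i$ makes $\int B\Psi^2d\varsigma$ vanish. So, after integration over the other variables,
\begin{equation}
\Big|\int B\Psi^2\,d\varsigma\Big|\le C\Big(\sqrt{T/N}+T/N+\sup\osc_iB\Big).
\label{replace}
\end{equation}
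This lets us replace $\delta_{ik}$ by $1/|\Lambda|$, or a bounded function of $r_i$ by its mean. If $\osc_iB\le C'N^{-1/2}$, the error is at most $C'\Delta$, where $\Delta=N^{-1/2}(1+T)$.

Next let $\kappa(r)$ have mean zero, and let each $c_l$ be $\sigma_l$, $1$, or $0$. Then
\begin{equation}
\Big\|\sum_lc_l\kappa(r_l)\Psi\Big\|^2\le CN\|\kappa\|_2^2(1+T).
\label{fluct}
\end{equation}
To see this, let $\Pi_l$ average over $r_l$, and put $\Pi_l^\perp=1-\Pi_l$ and $\kappa_l=\kappa(r_l)$. Equation~(\ref{osc}) gives $\|\Pi_l^\perp\Psi\|^2\le CT/N$ and $\|\kappa_l\Pi_l^\perp\Psi\|^2\le C\|\kappa\|_2^2T/N$. The second estimate bounds the contribution of $\sum_lc_l\kappa_l\Pi_l^\perp\Psi$.

In the square of $\sum_lc_l\kappa_l\Pi_l\Psi$, the diagonal terms total at most $CN\|\kappa\|_2^2$. Since $\kappa_l\Pi_l=\Pi_l^\perp\kappa_l\Pi_l$, each cross term has modulus at most
\[
|(\kappa_k\Pi_k\Pi_l^\perp\Psi,\kappa_l\Pi_l\Pi_k^\perp\Psi)|\le C\|\kappa\|_2^2T/N .
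\]
This proves Eq.~(\ref{fluct}). The function $\kappa$ may depend on the position of an atom excluded from the sum, with $\|\kappa\|_2$ replaced by its supremum over that position.

\subsection{High axial modes}

Call $m$ low if $k_m\le\pi K/\ell$. Write $\delta_{ik}=|\Lambda|^{-1}\sum_{\rm low}f_m(r_i)f_m(r_k)+\delta^>_{ik}$, and split $\eps\sum_{i<k}\sigma_i\sigma_k\delta_{ik}=V_<+V_>$ accordingly. Then $\delta^>=\partial_x\kappa$, with
\[
\kappa(r,r')=\delta_{jj'}\frac2\pi\sum_{p>K}\frac{\sin(\pi px/\ell)\cos(\pi px'/\ell)}p .
\]
This function is bounded uniformly in $K$ and vanishes at $x=0,\ell$. In $r'$ it has mean zero and $\|\kappa\|_2\le CK^{-1/2}$.

Put $S_i=\sum_{l\ne i}\sigma_l\kappa(r_i,r_l)$, so that $V_>=\frac\eps2\sum_i\sigma_i\partial_iS_i$ in the sense of distributions. Integrate by parts, using $[\Psi^2]=2\{\Psi\}[\Psi]$. Cauchy--Schwarz then gives
\begin{equation}
|\av{V_>}|\le\eps\sum_i\Big(\|S_i\Psi\|^2+b\sum_{k\ne i}\av{\{S_i\}^2\delta_{ik}}\Big)^{1/2}\Big(\frac{2T}N\Big)^{1/2}.
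\label{high1}
\end{equation}
The first term in the bracket is bounded by Eq.~(\ref{fluct}). In the second, $\{S_i\}=S+O(1)$, where $S=\sum_{l\ne i,k}\sigma_l\kappa(r_i,r_l)$, and $\av{\delta_{ik}}\le C(1+T/N)$.

Let $\bar\kappa\le CK^{-1/2}$ be the mean of $|\kappa(r_i,\cdot)|$, and set $\tilde S=\sum_{l\ne i,k}(|\kappa(r_i,r_l)|-\bar\kappa)$. Since $|S|\le N\bar\kappa+|\tilde S|$,
\[
S^2\le\min(S^2,4N^2\bar\kappa^2)+4\tilde S^2 .
\]
Neither term depends on $r_k$. By Eqs.~(\ref{osc}) and~(\ref{fluct}), the first contributes to $\av{S^2\delta_{ik}}$ at most
\[
C\|S\Psi\|^2+CN^2K^{-1}T/N\le CNK^{-1}(1+T).
\]
The second does not depend on the species. Bose symmetry makes the sum of $\Psi^2$ over all species labels continuous across contacts. Its supremum in $x_k$ is therefore controlled by its integral and its regular derivative. Using $|\tilde S|\le CN$ and Eq.~(\ref{fluct}),
\[
\av{\tilde S^2\delta_{ik}}\le C\|\tilde S\Psi\|^2+2\|\tilde S^2\Psi\|\,\|\partial_k\Psi\|\le CNK^{-1/2}(1+T).
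\]
Inserting these estimates in Eq.~(\ref{high1}) gives
\begin{equation}
|\av{V_>}|\le C\rho\,(K^{-1/4}+N^{-1/2})(1+T).
\label{high}
\end{equation}

\subsection{Low modes}

Let $Y_m=N^{-1/2}\sum_i\sigma_if_m(r_i)$. Bounded Lipschitz functions of the low $Y_m$ have oscillation at most $C'N^{-1/2}$ in each $r_i$, so Eq.~(\ref{replace}) applies to them. It first gives
\begin{equation}
\av{V_<}=\frac\rho2\sum_{\rm low}\Big\langle Y_m^2-\frac1N\sum_if_m(r_i)^2\Big\rangle\ge\frac\rho2\sum_{\rm low}\av{Y_m^2-1}-C'\rho\Delta .
\label{low1}
\end{equation}
The constant mode contributes at least $-\rho/2=-w(0,\rho)$. In the rest of this subsection, sums over $m$ run over the nonconstant low modes.

Fix $0<\theta<1/2$ and put $e_m=(1-\theta)(Dk_m^2+\omega_m)$. Define $t_m>0$ by $e_m(t_m+t_m^2)=\rho/2$. Then $t_m\le C\rho$ and $e_mt_m-\rho/2=-w(e_m,\rho)$. Set
\[
U=\sum_mt_mR^2\ln\cosh\frac{Y_m}R,\qquad\chi_m=R\tanh\frac{Y_m}R,\qquad
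\mathcal L_m=t_m\chi_m'-t_mY_m\chi_m-t_m^2\chi_m^2 ,
\]
where $\chi_m'=1-\chi_m^2/R^2$.

\emph{Axial motion and jumps.} Use the current $A_i=D\partial_iU=DN^{-1/2}\sigma_iG(r_i)$, where $G=\sum_mt_m\chi_m\partial_xf_m$. It vanishes at the ends of the tubes. Integrating $|\partial_i\Psi+A_i\Psi|^2\ge0$ by parts gives
\[
\sum_i\int|\partial_i\Psi|^2\ge\sum_i\av{\partial_iA_i-A_i^2}+2\sum_{i<k}\int\delta_{ik}(A_i-A_k)\{\Psi\}[\Psi].
\]
Adding the jump energy and completing the square in $[\Psi]$, we find that the axial and jump energies together are at least
\begin{equation}
\sum_i\av{\partial_iA_i-A_i^2}-b\sum_{i<k}\av{(A_i-A_k)^2\delta_{ik}} .
\label{current}
\end{equation}
Put $\Gamma=\sum_mk_m^2t_m^2\chi_m^2$, which is the spatial mean of $G^2$. By $\partial_x^2f_m=-k_m^2f_m$ and Eq.~(\ref{replace}), up to errors $C'\rho\Delta$,
\[
\sum_i\av{\partial_iA_i}=D\sum_mk_m^2t_m\av{\chi_m'-Y_m\chi_m},\qquad\sum_i\av{A_i^2}=D^2\av\Gamma .
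\]
At a contact, $(A_i-A_k)^2$ equals $4D^2G(r_i)^2/N$ for different species and vanishes otherwise. There are at most $N^2/4$ such pairs. Applying Eq.~(\ref{replace}) in $r_k$ and then in $r_i$ bounds the contact sum in Eq.~(\ref{current}), including its factor $b$, by $\beta\rho D^2\av\Gamma+C'\rho\Delta$. Since $D^2(1+\beta\rho)=D$, the expression~(\ref{current}) is at least
\[
\sum_mDk_m^2\av{\mathcal L_m}-C'\rho\Delta .
\]
This step produces the factor $D$.

\emph{Tunnelling.} Let $\Psi'$ be the value of $\Psi$ after one hop, and let $\mathrm d$ denote the change under that hop. Then
\[
(\Psi'-\Psi)^2\ge(1-e^{-\mathrm dU})\Psi^2+(1-e^{\mathrm dU})\Psi'^2 .
\]
The tunnelling energy is therefore at least $\av{\sum_{\rm hops}J(1-e^{-\mathrm dU})}$, where the sum covers all hops of all atoms. Because $\mathrm dY_m=O(N^{-1/2})$ and $\chi_m$ has bounded derivatives,
\[
1-e^{-\mathrm dU}=\sum_mt_m\Big(\chi_m\,\mathrm dY_m+\tfrac12\chi_m'(\mathrm dY_m)^2\Big)-\tfrac12\Big(\sum_mt_m\chi_m\,\mathrm dY_m\Big)^2+O(C'\rho N^{-3/2}).
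\]
We have $\sum_{\rm hops}J\,\mathrm dY_m=-\omega_mY_m$ exactly. Equation~(\ref{replace}) replaces $\sum_{\rm hops}J\,\mathrm dY_m\mathrm dY_{m'}$ by its mean $2\omega_m\delta_{mm'}$. The tunnelling energy is thus at least $\sum_m\omega_m\av{\mathcal L_m}-C'\rho\Delta$.

\emph{Combination.} The two bounds give $(1-\theta)T\ge\sum_me_m\av{\mathcal L_m}-C'\rho\Delta$. Suppressing the index, we have pointwise
\[
e\mathcal L+\tfrac\rho2Y^2=et\big[\chi'+Y(Y-\chi)+t(Y^2-\chi^2)\big]\ge et\Big(1-\frac3{4R^2}\Big).
\]
Indeed, with $v=\chi/R$, the series of $\operatorname{artanh}v$ gives $Y(Y-\chi)\ge R^2v^4/3$, and $R^2v^4/3-v^2\ge-3/(4R^2)$. Together with Eq.~(\ref{low1}) and $et\le\rho/2$, this yields
\begin{equation}
(1-\theta)T+\av{V_<}\ge-w(0,\rho)-\sum_mw(e_m,\rho)-\frac{CK\rho}{R^2}-C'\rho\Delta .
\label{low}
\end{equation}

\subsection{Choice of parameters}

By Eq.~(\ref{replace}), the $\alpha$ term of Eq.~(\ref{start}) equals $\alpha\rho^2|\Lambda|$ and the optional end potential equals $-2\eps N/\ell$, each up to $C\rho\Delta$. By Eq.~(\ref{rep}), $w((1-\theta)e,\rho)\le w(e,\rho)/(1-\theta)$ and $w(e,\rho)\le\rho^2/(4e)$. In particular, the full mode sum in Eq.~(\ref{cell}) is at most $C\rho$.

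Now add Eqs.~(\ref{high}) and~(\ref{low}), and choose in turn $\theta$ small, $K$ large, $R$ large, and $N_0$ large. For $N\ge N_0$ the total error is at most $\theta T+\eta\rho$, and the unused energy $\theta T$ absorbs its first part.

For $N<N_0$, apply Eq.~(\ref{replace}) with constant $B$ directly to Eq.~(\ref{start}) and to the end potential. Since $\sum_{i<k}\sigma_i\sigma_k\ge-N/2$, we get $\cH\ge-\rho/2-C_{N_0}\eps^2$, with the further term $-2\eps N/\ell$ if the end potential is present. This implies Eq.~(\ref{cell}) for small $\eps$, because $\eps/|\Lambda|\le\rho\le N_0\eps/|\Lambda|$.\qed

Finally, $w$ decreases in its first argument, so comparing sums with integrals gives
\begin{equation}
\frac1{|\Lambda|}\sum_mw(Dk_m^2+\omega_m,\rho)\le\sqrt{1+\beta\rho}\,\Big[\Phi(\rho)+\Phi_{\rm1D}(\rho)\sum_{a:J_a>0}\frac1{M_a}\Big]+\frac\rho{2\ell}.
\label{riemann}
\end{equation}

\section{Lower bound at large density\label{app:dense}}

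\begin{lemma}\label{lem:dense}
Let $\alpha>\alpha_c$. There are $c,C_1>0$ such that, for small $\eps$, every cell with $\ell\ge1$ and every $N$ satisfy $E_\Lambda(N)\ge|\Lambda|(c\rho^2-C_1\rho)$.
\end{lemma}

\begin{proof}
Let $\tilde E(m,L)$ be the lowest energy of $m$ atoms in one tube of length $L$, with the end potential of Lemma~\ref{lem:cell}. Fix $A>0$ and write $\lambda=\eps m$. Apply Lemma~\ref{lem:cell} and Eq.~(\ref{riemann}) with $J_a=0$ and $\ell=\eta=1$. For small $\eps$ and $\lambda\le A$ they give
\[
\tilde E(m,1)\ge(\alpha-\alpha_c)\lambda^2-\lambda^{3/2}-4\lambda .
\]
The right side is at least $-C_0\lambda$ for all $\lambda\ge0$. Choose $A$ so that it is at least $c_0\lambda^2$ for $\lambda\ge A/3$, with $c_0=(\alpha-\alpha_c)/2$.

For $L\le1$, rescaling gives $\tilde E(m,L)\ge\tilde E(m,1)/L$, because the kinetic term scales as $L^{-2}$ and all other terms as $L^{-1}$. For $L\ge1$, cutting the interval into pieces of length between $1/2$ and $1$ gives $\tilde E(m,L)\ge-2C_0\lambda$ whenever $\lambda\le A$. Thus, for $A/3\le\lambda\le A$ and every $L$,
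\begin{equation}
\tilde E(m,L)\ge c_0\lambda^2/L-C_1\lambda,\qquad C_1=2C_0+c_0A .
\label{block}
\end{equation}

Use the blocks of Appendix~\ref{app:collapse} with $m_0=\lfloor A/(2\eps)\rfloor$. Since $h/2\ge g_{12}/2\ge-\eps$, each block has energy at least $\tilde E(m,L)$. The block lengths sum to at most $\ell$, and at least half of the $N_j$ atoms in tube $j$ are mobile. By Eq.~(\ref{block}) and Cauchy--Schwarz, the energy of that tube is at least
\[
\frac{c_0(\eps N_j)^2}{4\ell}-C_1\eps N_j .
\]
If $N_j\le m_0+1$, the same bound follows from $\tilde E(N_j,\ell)\ge-2C_0\eps N_j$. Summing over tubes proves the lemma with $c=c_0/4$.
\end{proof}

\section{Trial states\label{app:trial}}

Fill the region of side $L$ with copies of a cell $\Lambda$, leaving a boundary layer. Take a coherent state of density $n/2$ per species on the cells, whose amplitude falls to zero within the boundary layer. Multiply it by one factor $F$ for each cell. This factor depends only on the atoms in its cell, and ignores those on the outermost tubes or near the ends.

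In the coherent state the atoms form a Poisson process, independent in different cells. The energy and the atom number are therefore additive over cells, up to terms of order $L^2$. Let $\mathbb E$ be the Poisson average, and let subscripts on $F$ denote added atoms. By the Mecke formula~\cite{LP}, the energy of one cell is $(\mathbb EF^2)^{-1}$ times
\begin{equation}
\frac n2\sum_\sigma\int dr\,\mathbb E\Big(|\partial_xF_{r\sigma}|^2+\sum_aJ_a|F_{r+\hat e_a,\sigma}-F_{r\sigma}|^2\Big)
+\frac{n^2}8\sum_{\sigma\sigma'}\int dr\,\mathbb E\Big(g_{\sigma\sigma'}\{F_{r\sigma,r\sigma'}\}^2+\frac1b[F_{r\sigma,r\sigma'}]^2\Big).
\label{mecke}
\end{equation}
Its atom number is $(\mathbb EF^2)^{-1}\frac n2\sum_\sigma\int dr\,\mathbb EF_{r\sigma}^2$.

\emph{Upper bound for Theorem~\ref{thm:eos}.} Fix $\rho>0$, and put $n=\rho/\eps$ and $D=1/(1+\beta\rho)$. Choose finitely many smooth real functions $f_m$, now orthonormal in $L^2$, that vanish on the outermost tubes and within distance $2$ of the ends. Choose them to diagonalize, within their span, the form with symbol $Dk^2+\omega(q)$, and call the eigenvalues $e_m$.

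Let $\zeta(x)$ be odd, supported in $[-1,1]$, and smooth apart from a jump $+1$ at the origin. It acts only between atoms in the same tube. With a prime denoting $\partial_x$, define
\begin{equation}
Y_m=n^{-1/2}\Big[\sum_i\sigma_if_m(r_i)+bD\sum_{i\ne k}\sigma_if_m'(r_i)\,\zeta(r_i-r_k)\Big],\qquad
F=\exp\Big(-\tfrac12\sum_mt_mY_m^2\Big),
\end{equation}
where $t_m>0$ solves $e_m(t_m+t_m^2)=\rho/2$. The pair term plays the role of the sawtooth in Proposition~\ref{prop:stiff}.

The species labels are independent and $\int\zeta=0$, so the pair term contributes $O(b^2n)=O(1/n)$ to $\mathbb EY_m^2$. By the central limit theorem, the vector $Y$ tends to a standard Gaussian vector.

Adding an atom $(r,\sigma)$ changes $Y$ by $n^{-1/2}[\sigma(f+bDf'Z)+bD\tilde Z]$, where
\[
Z(r)=\sum_k\zeta(r-r_k),\qquad\tilde Z(r)=\sum_k\sigma_kf'(r_k)\zeta(r_k-r).
\]
The regular part of $\zeta'$ has integral $-1$. Hence $Z$, $\tilde Z$, $\tilde Z'$, and $Z'+n$ are centred Poisson sums, and each is $O(n^{1/2})$ in every $L^p$. The estimates below hold in the same sense. The change of $Y$ is $n^{-1/2}\sigma f+O(n^{-1})$, and its $x$ derivative is
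\[
n^{-1/2}(1-bnD)\sigma f'+O(n^{-1})=n^{-1/2}D\sigma f'+O(n^{-1}).
\]
Adding two atoms at the same point gives the one-sided values
\[
Y+2n^{-1/2}bD\tilde Z+(\sigma+\sigma')\,v\pm\tfrac12n^{-1/2}bD(\sigma-\sigma')f',\qquad v=n^{-1/2}(f+bDf'Z).
\]

All derivatives of $F$ with respect to $Y$ are bounded, so we may expand each term of Eq.~(\ref{mecke}). Write $\nabla$ for the gradient in $Y$ and $\av{\cdot}_0$ for the Gaussian average.

The axial term tends to $D^2\int\av{(f'\cdot\nabla F)^2}_0$, and the jump term tends to $\beta\rho$ times this. Their sum has coefficient $D$. With the tunnelling term they give $\sum_me_m\av{(\partial_mF)^2}_0$.

The part $\eps\sigma\sigma'$ of the interaction produces a second difference of $F^2$ with step $2v$:
\[
\sum_{\sigma\sigma'}\sigma\sigma'\{F_{r\sigma,r\sigma'}\}^2=4(v\cdot\nabla)^2F^2+O(n^{-3/2}).
\]
It therefore tends to $\frac\rho2\sum_m\av{\partial_m^2F^2}_0$. The part $2\alpha\eps^2$ tends to $\alpha\rho^2|\Lambda|\av{F^2}_0$.

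Under the weight $F^2$ the variable $Y_m$ has variance $1/(1+2t_m)$. The energy of one cell thus tends to
\begin{equation}
\alpha\rho^2|\Lambda|+\sum_m\frac{e_mt_m^2-\rho t_m}{1+2t_m}=\alpha\rho^2|\Lambda|-\sum_mw(e_m,\rho),
\end{equation}
and $\eps$ times its atom number tends to $\rho|\Lambda|$.

The $e_m$ can be made arbitrarily close to any finite set of lowest Dirichlet eigenvalues of the interior of the cell. For a large cell and many modes, the Riemann sum $|\Lambda|^{-1}\sum_mw(e_m,\rho)$ approaches $D^{-1/2}\Phi(\rho)$. Taking the supremum over $\rho$ gives
\begin{equation}
\liminf_{\eps\to0}p(\eps\nu)\ge p_0(\nu).
\label{upper}
\end{equation}

\emph{Proof of Proposition~\ref{prop:bind}.} Now keep the couplings fixed and take
\[
F=1+\sum_{i<k}\xi_{\sigma_i\sigma_k}(r_i-r_k)\,\Theta(r_i)\Theta(r_k).
\]
Here $\xi_{\sigma\sigma'}$ is even, smooth, and compactly supported, and $\Theta$ is a cutoff equal to one away from the boundary of the cell. There are no jumps. As $n\to0$, only two-atom configurations contribute to Eq.~(\ref{mecke}) at order $n^2$. For a large cell, the coefficient of $n^2|\Lambda|$ approaches
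\[
\frac18\sum_{\sigma\sigma'}\Big[2\big(\xi_{\sigma\sigma'},(k^2+\omega)\xi_{\sigma\sigma'}\big)+g_{\sigma\sigma'}\big(1+\xi_{\sigma\sigma'}(0)\big)^2\Big].
\]
At fixed $\xi(0)$, the infimum of the first term is $\xi(0)^2/(2\alpha_2)$. The infimum of each bracket is therefore $g_{\sigma\sigma'}/(1+2\alpha_2g_{\sigma\sigma'})$ if the denominator is positive, and $-\infty$ otherwise. Under the stated condition the sum can be made negative. For small $n$ and large $L$ the trial energy is then negative, so $E(N)<0$ for some $N$.\qed

\section{Proof of Theorem~\ref{thm:eos}\label{app:end}}

Fix $\nu$ and $\eta>0$. By Lemma~\ref{lem:dense}, there is a $\rho_{\max}$, independent of the cell, such that $E_\Lambda(N)\ge|\nu|\rho|\Lambda|$ for $\rho\ge\rho_{\max}$. By Lemma~\ref{lem:cell} and Eq.~(\ref{riemann}), we can then fix a large cell such that, for small $\eps$,
\begin{equation}
E_\Lambda(N)\ge|\Lambda|\,[e_0(\rho)-\eta\rho]\qquad(\rho\le\rho_{\max}).
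\label{final}
\end{equation}
Tile the array with this cell and drop the tunnelling between cells. All interactions are local, so $\cH\ge\av{\sum_{\rm cells}E_\Lambda(N_\Lambda)}$.

For every occupation of a cell, $E_\Lambda(N)-\eps\nu N\ge-|\Lambda|p_0(\nu+\eta)$. Hence $p(\eps\nu)\le p_0(\nu+\eta)$. The function $p_0$ is finite and convex, and so continuous. With Eq.~(\ref{upper}) this proves (i).

Take $\nu=\nu_*-\eta$. Since $p_0(\nu_*)=0$, we obtain $\cH\ge\eps(\nu_*-\eta)N$ for every $N$. Conversely, if $\nu>\nu_*$ then $p_0(\nu)>0$. Equation~(\ref{upper}) then supplies, for small $\eps$, an $N$ with $E(N)<\eps\nu N$. This proves (ii).

For (iii), let $c_\gamma>0$ be the smaller of $|\nu_*|$ and the infimum of $e_0/\rho-\nu_*$ over densities farther than $\gamma$ from the minimizers. By Eq.~(\ref{final}) and the choice of $\rho_{\max}$, every cell has energy at least $\eps(\nu_*-\eta)N_\Lambda$. A cell at such a density has energy at least $\eps(\nu_*+c_\gamma-\eta)N_\Lambda$. If $\cH\le\eps N(\nu_*+\eta)$, the expected fraction of atoms in these cells is at most $2\eta/c_\gamma$. Choose $\eta=\gamma c_\gamma/2$.\qed

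\end{document}
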